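# Stable matching is not obviously strategy-proof: a proof with three profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashlagi and Gonczarowski proved that, with at least three men and three women, there are preferences for the women under which no stable matching mechanism is obviously strategy-proof for the men. We prove this directly from the definitions, using three preference profiles and no outside results. The proof needs only two women, which makes the range of market sizes exact. We also show that, in the basic three-by-three market, no argument based on two profiles can succeed.

## 1. Previous results and what is new

Obvious strategy-proofness (OSP) was introduced by Li [8]. The main theorem of Ashlagi and Gonczarowski is the following.

> **Theorem A** ([1, Theorem 3]). If there are at least three men and at least three women, then there is a profile $q$ of women's preferences such that no $q$-stable matching rule is OSP-implementable.

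The simplest previous proof I know is the original one. It has three stages.

1. It reduces to the men-optimal stable rule, using the theorem that no other stable rule is strategy-proof for the men [2, 6].
2. In a three-by-three market, it restricts the mechanism to eight profiles, using Li's pruning proposition. The contradiction comes from the men-optimal matchings at six of them, which are two up to symmetry.
3. It prunes again to pass to larger markets.

Thomas [10] later classified, for balanced markets, the women's preferences under which the men-optimal rule is OSP-implementable. His treatment of other stable rules relies on the same uniqueness theorem, and each of his forbidden patterns has at least three women.

We prove the following statement, which immediately implies Theorem A.

> **Theorem 1.** Suppose that under $q$ two women $x,y$ both list three men $a,b,c$ and rank them in opposite orders:
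> $$a\succ_x b\succ_x c,\qquad c\succ_y b\succ_y a.$$
> Then no $q$-stable mechanism is OSP for all three of $a,b,c$.

The main contribution is the proof in Section 3.

- It uses no uniqueness theorem, no deferred acceptance or men-optimal matching, no pruning, and no reduction between market sizes.
- It examines three profiles. In two of them, no man lists more than one woman.
- It needs two women rather than three.

Section 4, which the proof does not use, shows that the market size is the least possible and determines exactly when fewer profiles can suffice.

Several ingredients have precedents. Examining the first node at which a mechanism distinguishes between chosen profiles is standard [1, 8]; see Golowich and Li [7] for a general theory. The profile $T$ below is a variant of the familiar rejection cycle of Ergin [4]. With a third woman added, the preferences in Theorem 1 appear among Thomas's forbidden patterns [10, Figure 1]. To my knowledge, the three-profile argument and the two-woman statement are new.

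## 2. Definitions

The model is that of [1]. There are finite sets $M$ of men and $W$ of women. Each person has a *list*: a strict ranking of some, possibly none, of the people on the other side. Any listed partner is better than being single, and any unlisted partner is worse. The women's lists $q$ are fixed. A *profile* $P$ specifies a list $P_m$ for each man $m$.

A man and a woman *block* a matching if each prefers the other to their current situation. A matching is *stable* if no pair blocks it and nobody has an unlisted partner.

A *mechanism* is a finite rooted tree with a matching at each leaf. At each internal node one man *moves*, and the outgoing edges partition the lists consistent with his earlier moves. A profile $P$ therefore traces a path from the root to a leaf, and the edge taken at each node depends only on the mover's list. Write $C(P)$ for the matching at that leaf and $C_m(P)$ for the outcome of man $m$. The mechanism *implements* the rule $C$. Both are called *$q$-stable* if $C(P)$ is stable under $(P,q)$ for every $P$.

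Two profiles *split* at a node if both paths reach it and they leave it by different edges. The mechanism is *OSP for $m$* if, whenever $P$ and $P'$ split at a node where $m$ moves,

$$C_m(P)\text{ is at least as good as }C_m(P')\text{ according to }P_m. \tag{$*$}$$

A rule is *OSP-implementable* if it is implemented by a mechanism that is OSP for every man.

## 3. The proof

**Proof of Theorem 1.** Fix a $q$-stable mechanism and consider the following three profiles. Lists are written best first, and all other men list nobody.

| Profile | $a$ lists | $b$ lists | $c$ lists | $a$ gets | $b$ gets | $c$ gets |
|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| $T$ | $y,x$ | $y,x$ | $x,y$ | $x$ | single | $y$ |
| $X$ | $y$ | $x$ | $x$ | $y$ | $x$ | single |
| $Y$ | $y$ | $y$ | $x$ | single | $y$ | $x$ |

*Stability forces these outcomes.* At $X$ and $Y$ no man lists two women, so each of $x,y$ gets her favorite among the men who list her. At $T$, both $a$ and $c$ are matched, since a single $a$ would block with $x$ and a single $c$ would block with $y$. So $b$ is single. Then $a$ cannot have $y$, since $b$ and $y$ would block.

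*Some man violates $(*)$.* The outcomes differ, so the three paths are not all the same. At their last common node, $T$ splits from at least one of $X$ and $Y$. The mover there is $a$, $b$ or $c$, because no other man's list varies.

- Suppose the mover is $b$. According to $T_b$, he does strictly better at both $X$ and $Y$ than at $T$.
- Suppose the mover is $a$ or $c$. His list is the same in $X$ and $Y$, so $T$ splits from both. According to their lists in $T$, man $a$ does strictly better at $X$, and man $c$ does strictly better at $Y$.

In each case $(*)$ fails with $P=T$. ∎

**Remark 1 (strategic women).** The proof also applies to mechanisms that query the women. Hold their lists fixed across the three profiles, so that no woman can be the mover at the splitting node. This gives [1, Corollary 2]: no such stable mechanism is OSP for three men.

**Remark 2 (complete lists).** Short lists are part of the model of [1] and are also used in its proof. For the men-optimal rule in a three-by-three market, our argument works with complete lists as well. Let the third woman $z$ rank the three men in any order. Append $z$ to each list in the table, followed by the missing woman if there is one. Men-proposing deferred acceptance then gives the same table with "single" replaced by $z$, and the second half of the proof is unchanged.

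## 4. How small can the example be?

### 4.1 The size of the market

**Corollary 2.** There is a $q$ for which no $q$-stable rule is OSP-implementable if and only if $|M|\ge3$ and $|W|\ge2$.

**Proof.** Theorem 1 gives the "if" direction. For the converse, we may assume that both sides are nonempty.

With one woman, offer her to the men on her list, in order, until one accepts. With one man, let him choose among the women who list him and staying single. Both mechanisms are stable. They are OSP because each man moves at most once and his move determines his outcome.

With two men $a,b$, we use essentially the mechanism of [1, Section 3]. A man's *options* are the women who list him and staying single. If $a$'s best option is staying single or a woman who ranks him first, he picks it, and then $b$ picks from what remains. Otherwise $a$ passes, $b$ picks, and $a$ picks from what remains.

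A man misses his best option only when she is matched to a man she prefers, and he then gets his second-best option. So the result is stable. A truthful pick gives the mover the best outcome still possible. A truthful pass guarantees $a$ at least his second-best option, while picking instead would give him an option other than his best. So the mechanism is OSP. ∎

### 4.2 The number of profiles

Call a set $S$ of profiles an *obstruction* for $q$ if no mechanism both outputs a stable matching at each profile in $S$ and satisfies $(*)$ at every split between profiles in $S$. Section 3 shows that $\{T,X,Y\}$ is an obstruction. A single profile is never an obstruction, because stable matchings exist [5].

**Proposition 3.** Some $q$ has an obstruction with two profiles if and only if $|M|\ge4$ and $|W|\ge4$.

In particular, three profiles are necessary in the three-by-three case of Theorem A. We use two classical facts, both for fixed $q$.

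- Every profile has a *men-optimal* stable matching, which every man weakly prefers to every other stable matching [5].
- Let $P\ne Q$ have men-optimal stable matchings $\mu$ and $\nu$. Then some man with $P_m\ne Q_m$ does not strictly prefer $\nu(m)$ to $\mu(m)$ according to $P_m$. This is the Dubins–Freedman theorem [3]; see [9, Chapter 4] for the model with short lists.

**Proof of "only if."** Let $\{P,Q\}$ be an obstruction, with men-optimal stable matchings $\mu$ and $\nu$ respectively. Put

$$A=\{m:\nu(m)\succ_{P_m}\mu(m)\},\qquad B=\{m:\mu(m)\succ_{Q_m}\nu(m)\}.$$

Every man with $P_m\neq Q_m$ lies in $A\cup B$. Otherwise we could ask only that man whether his list is $P_m$, output $\mu$ if so and $\nu$ if not, and satisfy $(*)$. The Dubins–Freedman theorem, applied in both directions, now shows that $A$ and $B$ are both nonempty.

A man with $P_m=Q_m$ and $\mu(m)\ne\nu(m)$ strictly prefers one of his two outcomes, so he too lies in $A\cup B$. Thus $A\cup B$ is exactly the set of men whose outcomes differ.

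If $m\in A$, then $\nu(m)$ is a woman who lists $m$. Since she and $m$ do not block $\mu$, she strictly prefers her $\mu$-partner to her $\nu$-partner. Likewise, each member of $\mu(B)$ is a woman who strictly prefers her $\nu$-partner. So $\nu(A)$ and $\mu(B)$ are disjoint sets of women, of sizes $|A|$ and $|B|$.

The $\mu$-partner of a woman in $\nu(A)$ has different outcomes under $\mu$ and $\nu$. By disjointness he is not in $B$, so he is in $A$. Counting gives $\mu(A)=\nu(A)$, and symmetrically $\mu(B)=\nu(B)$. It follows that $A$ and $B$ are disjoint. Neither is a singleton, because their members change partners. Hence there are at least four men and four women.

**Proof of "if."** Take men $a,a',b,b'$ and women $x,x',y,y'$, where the women's lists are

$$x:\ a',b,a;\qquad x':\ a,a';\qquad y:\ b',a,b;\qquad y':\ b,b'.$$

In both profiles below, $a'$ lists $x',x$, man $b'$ lists $y',y$, and any further men list nobody.

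| Profile | $a$ lists | $b$ lists | $a$ gets | $b$ gets |
|:-:|:-:|:-:|:-:|:-:|
| $P$ | $y,x$ | $y,y'$ | $x$ | $y'$ |
| $Q$ | $x,x'$ | $x,y$ | $x'$ | $y$ |

Stability forces these outcomes. At $P$, each of $b,b'$ lists a woman who ranks him first, so both are matched and they occupy $y$ and $y'$. Man $b$ cannot have $y$, since $a$ and $y$ would block. Only $a'$ lists $x'$, and she is his first choice, so they are matched. Then $a$ gets $x$. The case of $Q$ is symmetric.

The mover at the node where $P$ and $Q$ split is $a$ or $b$. According to $Q_a$, man $a$ strictly prefers his outcome at $P$. According to $P_b$, man $b$ strictly prefers his outcome at $Q$. Either way $(*)$ fails. ∎

As in Remark 1, this last example applies to mechanisms that also query the women. With at least four people on each side, such a stable mechanism can therefore be OSP for at most one man. For these markets, this improves the bound of two in [1, Corollary 2].
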